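\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Al}{A_\lambda}
\newcommand{\Ab}{A_\beta}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{On maximal Garsia entropy and linear recurrences modulo one:
a short proof of Streck's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be an algebraic number with $0<|\lambda|<1$ and no Galois
conjugate on the unit circle, and let $\mu$ be a finitely supported
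probability measure on $\Z$. Streck determined when the Garsia entropy
$h_\lambda(\mu)$ equals the logarithm of the Mahler measure of $\lambda$. He
showed that this is equivalent to absolute continuity, and to power Fourier
decay, of a self-affine measure on a product of local fields.

We give a short proof of the whole classification. Frequencies are treated as
sequences in $\R/\Z$ that satisfy a linear recurrence, and the proof is the
same whether or not $\lambda^{-1}$ is an algebraic integer. We also show that
the level in Streck's vanishing condition is bounded explicitly in terms of
$\lambda$ and the diameter of the support of $\mu$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

\paragraph{Problem statement}
Throughout, $\lambda\in\C$ is an algebraic number of degree $d$ with
$0<|\lambda|<1$, none of whose Galois conjugates has modulus one, and
$\beta:=\lambda^{-1}$. We fix a finitely supported probability measure $\mu$
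on $\Z$ and independent random variables $\xi_0,\xi_1,\dots$ with law $\mu$.
With $X_n:=\sum_{j=0}^{n-1}\xi_j\lambda^j$ and $H$ the Shannon entropy, the
\textit{Garsia entropy} is
\[
h_\lambda(\mu):=\lim_{n\to\infty}\frac{H(X_n)}{n}=\inf_{n\geq1}\frac{H(X_n)}{n},
\]
where the two expressions agree by subadditivity. Let
\[
f(t)=a_0t^d+a_1t^{d-1}+\dots+a_d,\qquad a_0>0,\quad \gcd(a_0,\dots,a_d)=1,
\]
be the minimal polynomial of $\lambda$ over $\Z$. Its \textit{Mahler measure}
is $M:=a_0\prod_\gamma\max(1,|\gamma|)$, where $\gamma$ runs over the
conjugates of $\lambda$. One always has $h_\lambda(\mu)\leq\log M$. The problem
is to decide when equality holds, and what it says about the law $\nu_\lambda$
of $\sum_{j\geq0}\xi_j\lambda^j$.

\paragraph{Known results}
Erd\H{o}s \cite{erdos} proved singularity for Pisot parameters by finding
frequencies along which the Fourier transform does not decay. Garsia
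\cite{garsia62,garsia63} linked entropy to absolute continuity and found
absolutely continuous examples. Dai, Feng and Wang \cite{dfw} generalised these
examples and proved power Fourier decay for them. Breuillard and Varj\'u
\cite{bv} showed that for Bernoulli convolutions the entropy is not maximal
when $\lambda$ is a unit. For $\beta\in\Z$, Protasov \cite{protasov}
characterised absolute continuity by finite sets of zeros of $\widehat\mu$.

The general problem was solved by Streck \cite{streck}, and his is the only
proof of the full result that we know of. Two recent papers treat parts of it
when $\beta$ is an algebraic integer, in settings that are more general in other
respects. Feng and Yi \cite{fengyi} characterise Fourier decay of homogeneous
self-affine measures on $\R^d$, and show that absolute continuity gives power
decay when the expansion is an integer matrix and the digits are integral. An
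and He \cite{anhe} prove a finite vanishing criterion for integral self-affine
tiles. They use the tiling together with the descending chain condition for
Zariski closed subsets of a torus on which the integer matrix acts.

\paragraph{Contribution of this paper}
Much of the work in \cite{streck} goes into describing frequencies by lattices
and $p$-adic traces, especially when $\beta$ is not an algebraic integer. We
describe a frequency only by its sequence of phases, which solves the
recurrence with characteristic polynomial $f$ modulo one. Such sequences can be
cut and glued, and every summable one comes from a frequency. Each of the three
main steps then becomes a single short argument.
\begin{itemize}
\item Conjugates outside the unit circle are excluded by counting. The only
algebraic input is that a rational polynomial cannot vanish at some conjugates
of $\lambda$ without vanishing at all of them.
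\item The finite vanishing condition follows from Weyl's criterion, applied on
a minimal coset. This replaces the polar lattices, successive minima and
induction over $p$-adic subspaces in \cite[Sections 7 and 9]{streck}.
\item Power decay follows by telescoping one inequality. Frequencies need not
be approximated by algebraic numbers.
\end{itemize}
We also have no need for traces, strong approximation, the Jessen--Wintner
theorem or the super-additive entropy sequence of \cite[Section 5]{streck}.

Several ideas are taken from earlier work. From \cite{streck} come the plan of
applying Erd\H{o}s' argument to many frequencies, the use of a union bound
(Claim 4.3 there), and the search for a small frequency among the multiples of
a given one by integers $\equiv1$ modulo a fixed number (Claims 9.1 and 9.2
there). The entropy argument is a form of Garsia's. Obtaining power decay from
the Lipschitz bound at a zero of $\widehat\mu$ is the idea of \cite{dfw}, also
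used in \cite{streck}. Summable solutions modulo one are the homoclinic points
of algebraic dynamics, where division by $f$ followed by rounding is a standard
device; see \cite{ls}. Our use of Weyl's criterion is modelled on the
equidistribution of Galois orbits of torsion points (compare \cite{bilu}), and
the closest relative of our chain condition for subgroups is the one in
\cite{anhe}.

\subsection{Results}
The first two theorems are Theorems 1.1--1.3 of \cite{streck}. We begin with
the obstruction.

\begin{theorem}[Streck]\label{thm:outside}
If $\lambda$ has a conjugate outside the unit circle, then
$h_\lambda(\mu)<\log M$.
\end{theorem}

Let $\T:=\R/\Z$, and for $z\in\T$ put $e(z):=\exp(2\pi iz)$ and
$\widehat\mu(z):=\EE[e(\xi_0z)]$. Characters are written additively, with
values in $\T$. Let $G_n:=\Z[\beta]/\beta^n\Z[\beta]$. Regarding the characters
of $G_n$ as characters of $\Z[\beta]$, we have
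$0=\widehat{G_0}\subset\widehat{G_1}\subset\cdots$. Following \cite{streck}, we
speak of \textit{complete vanishing at level} $m\geq1$ if each
$\chi\in\widehat{G_m}\setminus\widehat{G_{m-1}}$ satisfies
$\widehat\mu(\chi(\beta^k))=0$ for some $k\geq0$.

\begin{theorem}[Streck]\label{thm:inside}
Suppose that all conjugates of $\lambda$ lie inside the unit circle. Then
$h_\lambda(\mu)=\log M$ if and only if there is complete vanishing at some
level. In that case, for real $\lambda$, the measure $\nu_\lambda$ has a
bounded density and power Fourier decay.
\end{theorem}

The bound on the level in \cite{streck} involves the denominators of the
rational zeros of $\widehat\mu$. Streck asks for a bound that depends on $\mu$
only through the length of an interval containing its support. The following
supplement gives one.

\begin{theorem}\label{thm:level}
Suppose that $\mu$ is supported in an interval of length $D\geq1$ and that
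$h_\lambda(\mu)=\log M$. Let $m_0=O_\lambda(D^d)$ be the number of algebraic
integers $u\in\Q(\lambda)$ with $|\sigma(u)|\leq D/(|\sigma(\beta)|-1)$ for
every embedding $\sigma\colon\Q(\lambda)\to\C$. Then there is complete vanishing
at level $m_0$.
\end{theorem}

For the special case $\gcd(a_0,a_1)=1$, a sharper bound is given in
\cite[Theorem 1.4]{streck}. That refinement is separate from the
classification, and we do not reprove it.

\subsection{The classification on the contraction space}
For a place $v$ of $K:=\Q(\lambda)$, let $K_v$ be the completion, and let
$|u|_v$ be the factor by which multiplication by $u$ scales Haar measure on
$K_v$.

\begin{definition}
The contraction space of $\lambda$ is $\Al:=\prod_{v:\,|\lambda|_v<1}K_v$. We
embed $K$ diagonally and set $|y|_{\Al}:=\max_v|y_v|_v$. The series
$\sum_{j\geq0}\xi_j\lambda^j$ converges in $\Al$, and $\mu_\lambda$ is its law.
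The space $\Ab$ and the measure $\mu_\beta$ are defined in the same way with
$\beta$ in place of $\lambda$.
\end{definition}

The main theorem combines Theorem 1.7 and Corollary 1.8 of \cite{streck}.

\begin{theorem}[Streck]\label{thm:main}
These five statements are equivalent.
\begin{enumerate}
\item[(i)] $h_\lambda(\mu)=\log M$.
\item[(ii)] $\mu_\lambda$ is absolutely continuous with respect to Haar measure
on $\Al$.
\item[(iii)] $|\widehat{\mu_\lambda}(y)|\leq C|y|_{\Al}^{-\delta}$ for some
$C,\delta>0$ and all non-zero $y\in\Al$.
\item[(iv)] $\widehat{\mu_\lambda}(y)\to0$ as $|y|_{\Al}\to\infty$.
\item[(v)] All conjugates of $\lambda$ lie inside the unit circle, and there is
complete vanishing at some level.
\end{enumerate}
When they hold, $\mu_\lambda$ and $\mu_\beta$ have bounded densities, and
$\widehat{\mu_\beta}$ vanishes outside a bounded subset of $\Ab$.
\end{theorem}

Theorem \ref{thm:inside} follows. Indeed, for real $\lambda$ one factor of
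$\Al$ is the copy of $\R$ on which $\mu_\lambda$ has marginal $\nu_\lambda$. A
marginal of a compactly supported bounded density is bounded, and its Fourier
transform is obtained by restricting to a coordinate axis.

\subsection{Organization of this paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:approach} relates
entropy and Fourier decay to the recurrence. Sections \ref{sec:outside} and
\ref{sec:vanishing} derive the two parts of (v). The proof of Theorem
\ref{thm:main} is completed in Sections \ref{sec:main} and \ref{sec:decay}.
Section \ref{sec:level} proves Theorem \ref{thm:level}, which is not used
elsewhere.

\section{Places, recurrences and other notation}\label{sec:notation}
We use the following textbook facts; see \cite{bg,rv,rudin}. The product formula
says that $\prod_v|u|_v=1$ for $u\in K^\times$, and one has
$M=\prod_v\max(1,|\lambda|_v)$. Hence $M>1$, and multiplication by $\lambda$ on
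$\Al$, like multiplication by $\beta$ on $\Ab$, scales Haar measure by $M^{-1}$.
On a locally compact abelian group, the Fourier transform of an integrable
function tends to zero at infinity (Riemann--Lebesgue), and a continuous
character of a subgroup extends to a continuous character of the group.
Finally, fix a continuous character $\psi$ of $\Al$ that is non-trivial on each
factor. Then every continuous character of $\Al$ is $u\mapsto\psi(yu)$ for a
unique $y\in\Al$, and this identifies $\Al$ with its dual. The same applies to
$\Ab$. By independence,
\begin{equation}\label{eq:product}
\widehat{\mu_\lambda}(y):=\int e(\psi(yu))\,d\mu_\lambda(u)
=\prod_{j\geq0}\widehat\mu\big(\psi(y\lambda^j)\big).
\end{equation}

We write $\|z\|$ for the distance from $z\in\T$ to $0$, fix a Lipschitz constant
$L\geq1$ for $\widehat\mu$, and set
\[
E:=\{z\in\T:\widehat\mu(z)=0\}.
\]
As $\widehat\mu$ is a trigonometric polynomial with $\widehat\mu(0)=1$, the set
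$E$ is finite and $0\notin E$.

A \textit{solution} is a sequence in $\T$, indexed by an interval of integers,
such that
\begin{equation}\label{eq:rec}
a_0x_j+a_1x_{j-1}+\dots+a_dx_{j-d}=0
\end{equation}
whenever all these terms are defined. Real and complex solutions are defined
likewise. A solution \textit{avoids} $E$ if none of its terms lies in $E$. It is
\textit{homoclinic} if it is indexed by $\Z$ and $\sum_j\|x_j\|<\infty$. Its
\textit{block at} $n$ is $(x_n,\dots,x_{n+d-1})$. If the last block of one
solution is the first block of another, then the two can be \textit{glued}
along this block to give a solution, since \eqref{eq:rec} involves only $d+1$
consecutive terms.

Let $R:=\Z[\lambda,\beta]$. By Gauss's lemma, the integer relations among the
powers of $\lambda$ are the multiples of $f$. So $x_j=\chi(\lambda^j)$
identifies the characters $\chi$ of the discrete group $R$ with the solutions
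$(x_j)_{j\in\Z}$, and the characters of $\lambda^n\Z[\beta]$ with the solutions
$(x_j)_{j\leq n}$.

The complex solution on $\Z$ whose block at $0$ is $k\in\C^d$ has the form
\[
z_j(k)=\sum_\gamma c_\gamma(k)\gamma^j,
\]
with uniquely determined linear forms $c_\gamma$. We use the norm
$|k|_*:=\sum_\gamma|c_\gamma(k)|$ and put
$\theta:=\max_\gamma\min(|\gamma|,|\gamma|^{-1})<1$. If all conjugates lie inside
the unit circle, then
\begin{equation}\label{eq:contract}
|z_j(k)|\leq\theta^j|k|_*\quad(j\geq0),\qquad
\big|(z_1(k),\dots,z_d(k))\big|_*\leq\theta|k|_*.
\end{equation}

\section{The general approach}\label{sec:approach}
The first proposition contains all that we need about entropy. The second turns
Fourier decay into a statement about the recurrence.

\begin{prop}\label{prop:entropy}
We have $h_\lambda(\mu)\leq\log M$, and equality implies that $\mu_\lambda$ is
absolutely continuous. If $\max_u\PP(X_n=u)=O(M^{-n})$, then equality holds, and
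$\mu_\lambda$ and $\mu_\beta$ have bounded densities.
\end{prop}

\begin{prop}\label{prop:erdos}
If $\widehat{\mu_\lambda}$ tends to zero at infinity, then no non-zero
homoclinic solution avoids $E$.
\end{prop}

Both rest on the following form of Garsia's separation lemma.

\begin{lemma}\label{lem:finite}
A subset of $R$ that is bounded in both $\Al$ and $\Ab$ is finite.
\end{lemma}
\begin{proof}
Let $0\neq u\in R$. Every place with $|\lambda|_v=1$ is non-Archimedean, so
$|u|_v\leq1$ there. The product formula gives $\max(|u|_{\Al},|u|_{\Ab})\geq1$.
Thus $R$ is a discrete subgroup of $\Al\times\Ab$, and it meets each compact set
in finitely many points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Consider the numbers $\beta^n(u-u')$, where $n\geq1$ and $u\neq u'$ are values of
$X_n$. They are polynomials in $\beta$ with bounded integer coefficients, so they
are bounded in $\Ab$. By Lemma \ref{lem:finite}, they stay away from $0$ in
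$\Al$. Hence there is a compact neighbourhood $Q$ of $0$ in $\Al$ such that, for
every $n$, the sets $u+\lambda^nQ$ are disjoint for distinct values $u$ of $X_n$.

Normalise Haar measure by $\vol(Q)=1$, and let $V$ be uniform on $Q$ and
independent of the $\xi_j$. The density $\phi_n$ of $X_n+\lambda^nV$ equals
$M^n\PP(X_n=u)$ on $u+\lambda^nQ$, so
\begin{equation}\label{eq:entropy}
\int\phi_n\log\phi_n=n\log M-H(X_n).
\end{equation}
All $\phi_n$ are supported in one compact set $\Omega$, and they converge weakly
to $\mu_\lambda$. Since $t\log t\geq-1$, the left side of \eqref{eq:entropy} is at
least $-\vol(\Omega)$. This gives $h_\lambda(\mu)\leq\log M$.

If equality holds, then $H(X_n)\geq n\log M$ for all $n$, so
$\int\phi_n\log^+\phi_n\leq\vol(\Omega)$. For every open set $O$ and every $T>1$,
we get
\[
\mu_\lambda(O)\leq\liminf_n\int_O\phi_n\leq T\,\vol(O)+\frac{\vol(\Omega)}{\log T}.
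\]
A null set lies in open sets of arbitrarily small volume, so $\mu_\lambda$ is
absolutely continuous.

Under the last hypothesis, $\phi_n\leq C$ for a constant $C$. Then
$\mu_\lambda\leq C\,\vol$, and \eqref{eq:entropy} gives
$H(X_n)\geq n\log M-\log C$. The sum $\sum_{j=0}^{n-1}\xi_j\beta^j$ has the law of
$\beta^{n-1}X_n$, so the same argument applies with $\lambda$ and $\beta$
exchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erdos}]
Let $x\neq0$ be a homoclinic solution and let $\chi$ be the corresponding
character of $R$. We first show that $\chi$ is continuous in the topology of
$\Al$.

Write $u\in R$ as $g(\lambda)$ with $g\in\Z[t^{\pm1}]$. The Laurent coefficients
of $g/f$ on the unit circle are real and tend to zero in both directions.
Rounding them to nearest integers gives some $g_1\in\Z[t^{\pm1}]$. The
coefficients of $g-fg_1=f\cdot(g/f-g_1)$ are at most $B:=\sum_i|a_i|$ in modulus.
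So $u$ is a finite sum $\sum_jb_j\lambda^j$ with integers $|b_j|\leq B$.

Suppose that $|u|_{\Al}\leq1$. The element
\[
w:=\sum_{j<0}b_j\lambda^j=u-\sum_{j\geq0}b_j\lambda^j
\]
is bounded in $\Ab$ by the first expression and in $\Al$ by the second. By Lemma
\ref{lem:finite}, it lies in a finite set $W$ independent of $u$. Therefore
\[
\|\chi(\lambda^nu)\|\leq\max_{w\in W}\|\chi(\lambda^nw)\|+B\sum_{j\geq n}\|x_j\|.
\]
The right side does not depend on $u$. It tends to zero as $n\to\infty$, because
each $\chi(\lambda^nw)$ is a fixed integer combination of terms $x_{n+j}$. As the
elements $\lambda^nu$ fill a neighbourhood of $0$ in $R$, the character $\chi$ is
continuous.

It thus extends to $\Al$, and $x_j=\psi(y\lambda^j)$ for some $y\neq0$. If $x$
avoided $E$, then \eqref{eq:product} and
$|1-\widehat\mu(x_j)|\leq L\|x_j\|$ would give
\[
|\widehat{\mu_\lambda}(\beta^ny)|\geq\prod_{j\in\Z}|\widehat\mu(x_j)|>0
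\]
for all $n$. This is impossible, since $|\beta^ny|_{\Al}\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:outside}}\label{sec:outside}
By Proposition \ref{prop:entropy} and Riemann--Lebesgue, either
$h_\lambda(\mu)<\log M$ or $\widehat{\mu_\lambda}$ tends to zero at infinity. So
Theorem \ref{thm:outside} follows from Proposition \ref{prop:erdos} and the next
result.

\begin{prop}\label{prop:outside}
If $\lambda$ has a conjugate outside the unit circle, then some non-zero
homoclinic solution avoids $E$.
\end{prop}
\begin{proof}
Write $z_j(k)=z_j^+(k)-z_j^-(k)$, where
\[
z_j^+(k):=\sum_{|\gamma|<1}c_\gamma(k)\gamma^j,\qquad
z_j^-(k):=-\sum_{|\gamma|>1}c_\gamma(k)\gamma^j.
\]
For real $k$ both are real solutions. Define linear forms by $\ell_j:=z_j^+$ for
$j\geq0$ and $\ell_j:=z_j^-$ for $j<0$, so that
$|\ell_j(k)|\leq\theta^{|j|}|k|_*$. For $k\in\Z^d$, the blocks of $z^+(k)$ and
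$z^-(k)$ at $0$ agree modulo one. By gluing, $(\ell_j(k)\bmod1)_{j\in\Z}$ is a
homoclinic solution.

Every $\ell_j$ has an irrational coefficient. Indeed, the solution with block
$(1,\gamma,\dots,\gamma^{d-1})$ at $0$ is $(\gamma^j)_j$. So the polynomial
$\ell_j(1,t,\dots,t^{d-1})$ vanishes at the conjugates on one side of the unit
circle and at none on the other side. Both sides contain a conjugate, so this
polynomial is not in $\Q[t]$.

Now let $k$ range over $\{1,\dots,N\}^d$. For given $j$ and $z\in\T$, at most
$N^{d-1}$ of these $k$ satisfy $\ell_j(k)\equiv z$, since a coordinate with an
irrational coefficient is determined by the others. As $0\notin E$ and
$\ell_j(k)=O(\theta^{|j|}N)$, a value in $E$ can only occur for
$|j|=O(\log N)$. Hence only $O(N^{d-1}\log N)$ vectors $k$ give a solution that
has a term in $E$ or vanishes at $j=0$. For large $N$, this is fewer than $N^d$.
\end{proof}

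\section{Proof of complete vanishing in Theorem \ref{thm:main}}\label{sec:vanishing}
In this section all conjugates of $\lambda$ lie inside the unit circle, so
$a_0=M$. The group $\widehat{G_n}$ consists of the solutions $(x_j)_{j\leq0}$ with
$x_j=0$ for $j\leq-n$. By \eqref{eq:rec} there are $M$ choices for each
subsequent term, so $|\widehat{G_n}|=M^n$. Let
\[
Y:=\bigcup_{n\geq0}\widehat{G_n},\qquad S:=\{x\in Y: x\text{ avoids }E\}.
\]
Complete vanishing at level $m$ says that $S$ does not meet
$\widehat{G_m}\setminus\widehat{G_{m-1}}$. This is equivalent to
$S\subset\widehat{G_{m-1}}$, because $S$ is preserved by deleting the last term
of a sequence and shifting. Thus \textit{complete vanishing holds at some level
if and only if $S$ is finite.}

\begin{prop}\label{prop:inside}
If $S$ is infinite, then some non-zero homoclinic solution avoids $E$.
\end{prop}

We look for an element of $S$ that leaves zero and later has a block close to
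zero. From that block on, it can be continued by a small real solution. The
following claim tells us where to look.

\begin{claim}\label{claim:dcc}
Every non-empty family of subgroups of $Y$ has a minimal member.
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:inside} assuming Claim \ref{claim:dcc}]
Let $q\geq1$ be a common multiple of $M$ and of the orders of the rational points
of $E$. Let $l\equiv1\pmod q$ and $x\in S$. The order of $x_j$ divides a power of
$M$, so $lx_j$ has the same order as $x_j$. If $lx_j\in E$, then this order
divides $q$, and $x_j=lx_j\in E$, which is false. Hence $lx\in S$.

Choose a subgroup $\Gamma\subset Y$ that is minimal subject to having a coset
$b+\Gamma$ for which $S':=S\cap(b+\Gamma)$ is infinite. Fix $n$ with
$b\in\widehat{G_n}$, and define
\[
\pi\colon Y\to\T^d,\qquad \pi(x):=(x_{-n-d+1},\dots,x_{-n}).
\]
Then $\pi(b)=0$, so $\pi(S')\subset\pi(\Gamma)$. For $x\in S'$, let $\omega_x$ be
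the uniform probability measure on the finite set $(1+q\Z)\pi(x)$.

Let $\eta$ be a continuous character of $\T^d$. If $\eta$ is trivial on
$\pi(\Gamma)$, then $\widehat{\omega_x}(\eta)=1$. Otherwise, the level sets of
$\eta\circ\pi$ in $b+\Gamma$ are cosets of a proper subgroup of $\Gamma$. By
minimality, each contains only finitely many elements of $S'$. So
$\eta(q\pi(x))\neq0$ for all but finitely many $x\in S'$. For these $x$ we have
$\widehat{\omega_x}(\eta)=0$, since $\omega_x$ is invariant under translation by
$q\pi(x)$. By Weyl's criterion, as $x$ runs through $S'$, the measures $\omega_x$
converge weakly to the Haar probability measure of the group
$\overline{\pi(\Gamma)}$.

Take $\eps>0$ with $\|z\|\geq\eps$ for all $z\in E$, and let $U\subset\T^d$ be the
image of $\{k\in\R^d:|k|_*<\eps\}$. This is an open neighbourhood of $0$, so it has
positive mass for the limit measure. We can therefore find
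$x\in S'\setminus\widehat{G_n}$ and $l\equiv1\pmod q$ with $\pi(lx)\in U$. The
solution $(lx_j)_{j\leq-n}$ is non-zero, finitely supported and avoids $E$. Its
last block is $k\bmod1$ for some $k\in\R^d$ with $|k|_*<\eps$. Glue it to
$(z_j(k)\bmod1)_{j\geq0}$ along this block. By \eqref{eq:contract}, the result is
homoclinic and avoids $E$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:dcc}]
We show that $x\mapsto(x_{1-d},\dots,x_0)$ embeds $Y$ in $(\Z[1/M]/\Z)^d$. If not,
the kernel contains an element $x$ of prime order $p$. Its first non-zero term
$x_j$ has $j\leq-d$. Let $i$ be the least index with $p\nmid a_i$. The relation
\eqref{eq:rec} at the index $j+i\leq0$ reduces to $a_ix_j=0$. Together with
$px_j=0$, this gives $x_j=0$, a contradiction.

The group $(\Z[1/M]/\Z)^d$ is a finite direct sum of groups $\Z[1/p]/\Z$. Each of
these satisfies the descending chain condition, because its proper subgroups are
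finite. The condition passes to finite direct sums and to subgroups.
\end{proof}

\section{Proof of Theorem \ref{thm:main} apart from power Fourier decay}\label{sec:main}
Proposition \ref{prop:entropy} gives (i)$\Rightarrow$(ii), and Riemann--Lebesgue
gives (ii)$\Rightarrow$(iv). Propositions \ref{prop:erdos}, \ref{prop:outside}
and \ref{prop:inside} together give (iv)$\Rightarrow$(v).

Assume (v), so that $S$ is finite. The law of $\sum_{j=0}^{n-1}\xi_j\beta^j$ in
$G_n$ has Fourier coefficient $\prod_{j\leq0}\widehat\mu(x_j)$ at
$x\in\widehat{G_n}$, and this is zero unless $x\in S$. By Fourier inversion, every
element of $G_n$ has probability at most $|S|M^{-n}$. The sum has the law of
$\beta^{n-1}X_n$, so
\[
\max_u\PP(X_n=u)\leq|S|M^{-n}.
\]
Proposition \ref{prop:entropy} now gives (i) and the two bounded densities.

Under (v), all factors of $\Ab$ are non-Archimedean. A continuous character of
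$\Ab$ is then trivial near $0$, and hence on $\beta^n\Z[\beta]$ for large $n$. So
it restricts to some $x\in Y$, and the value of $\widehat{\mu_\beta}$ at this
character is $\prod_{j\leq0}\widehat\mu(x_j)$. Thus $\widehat{\mu_\beta}$ takes at
most $|S|$ non-zero values. It tends to zero at infinity by Riemann--Lebesgue, so
it vanishes outside a bounded set.\qed

\section{Proof of power Fourier decay in Theorem \ref{thm:main}}\label{sec:decay}
Since (iii)$\Rightarrow$(iv) is trivial, only (i)$\Rightarrow$(iii) remains.
Assume (i). Then $\mu$ is not a point mass. Translating the digits and dividing
them by a common factor affects neither (i) nor (iii). So we may assume that the
differences of the digits have greatest common divisor one, and hence that
\begin{equation}\label{eq:strict}
|\widehat\mu(z)|<1\quad\text{for all }z\in\T\setminus\{0\}.
\end{equation}
By Section \ref{sec:main}, this normalised measure satisfies (iv) and (v). Let $m$
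be a level of complete vanishing.

Fix $y\in\Al$ with $\alpha:=|\widehat{\mu_\lambda}(y)|>0$, and consider the
solution $x_j:=\psi(y\lambda^j)$. Let $r_n$ be the least norm $|k|_*$ of a lift
$k\in\R^d$ of its block at $n$. By \eqref{eq:contract}, $\|x_n\|\leq r_n$. Put
\[
\Pi_n:=\prod_{j=n}^{n+d+m-1}|\widehat\mu(x_j)|,\qquad
\eps:=\theta/L,\qquad w_n:=\min(r_n,\eps).
\]
The claim below says that at each step either the block moves towards zero or the
product $\Pi_n$ is correspondingly small.

\begin{claim}\label{claim:step}
There is $\rho\in[\theta,1)$, independent of $y$, such that
$\Pi_nw_{n+1}\leq\rho w_n$ for all $n\geq0$.
\end{claim}

\begin{proof}[Proof of (iii) assuming Claim \ref{claim:step}]
Each factor of \eqref{eq:product} occurs in at most $d+m$ of the products $\Pi_n$.
Iterating the claim therefore gives
\[
\alpha^{d+m}w_n\leq\Pi_0\cdots\Pi_{n-1}w_n\leq\rho^n\eps.
\]
Let $N\geq1$ be the least integer with $\rho^N<\frac12(1-\rho)\alpha^{d+m}$. For
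$n\geq N$ we get $w_n<\frac12(1-\rho)\rho^{n-N}\eps$, and in particular $r_n=w_n$.
Hence
\[
|\widehat{\mu_\lambda}(\lambda^Ny)|=\prod_{n\geq N}|\widehat\mu(x_n)|
\geq1-L\sum_{n\geq N}r_n\geq\frac12.
\]
By (iv), $\lambda^Ny$ lies in a fixed bounded set, so $|y|_{\Al}=O(M^N)$. By
minimality of $N$, we have $\alpha^{d+m}=O(\rho^N)$. These two bounds give (iii)
with $\delta=\frac{\log(1/\rho)}{(d+m)\log M}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:step}]
By \eqref{eq:strict} and compactness of $\T^d$, there is $\rho\in[\theta,1)$ such
that $r_n\geq\eps$ implies $\Pi_n\leq\rho$. This settles the case $r_n\geq\eps$, in
which $w_{n+1}\leq\eps=w_n$.

Suppose that $r_n<\eps$, so $w_n=r_n$. Let $z$ be the real solution whose block at
$n$ is a lift of norm $r_n$ of the block of $x$. Then $x-z$, taken modulo one, is
a solution that vanishes at $n,\dots,n+d-1$.

If it also vanishes at $n+d$, then $r_{n+1}\leq\theta r_n$ by \eqref{eq:contract},
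and we are done. If not, then its $m$ terms starting at $n+d$, preceded by zeros,
form an element of $\widehat{G_m}\setminus\widehat{G_{m-1}}$. So $x_j-z_j\in E$ for
some $j$ with $n+d\leq j<n+d+m$. By \eqref{eq:contract},
\[
\Pi_n\leq|\widehat\mu(x_j)|\leq L|z_j|\leq Lr_n,
\]
and therefore $\Pi_nw_{n+1}\leq L\eps r_n=\theta w_n$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}
By Theorem \ref{thm:main}, condition (v) holds. To bound the level we use a fact
familiar from wavelet theory \cite{lawton}: the transfer operator with weight
$|\widehat\mu|^2$ keeps the constant function within a finite-dimensional space.
We verify this directly.

Let $\chi$ be any character of $\Z[\beta]$, that is, any solution
$(x_j)_{j\leq0}$. Its $M^n$ continuations $x_1,\dots,x_n$ correspond to its
extensions $\tilde\chi$ to $\lambda^n\Z[\beta]$. Let $\Phi_n(\chi)$ be the average
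over these continuations of
\[
\prod_{j=1}^n|\widehat\mu(x_j)|^2=\EE\big[e(\tilde\chi(\Delta_n))\big],\qquad
\Delta_n:=\sum_{j=1}^n(\xi_j-\xi_j')\lambda^j,
\]
where $(\xi_j')$ is an independent copy of $(\xi_j)$. The average of
$e(\tilde\chi(u))$ vanishes for $u\notin\Z[\beta]$, so
\[
\Phi_n(\chi)=\sum_{u\in\Z[\beta]}\PP(\Delta_n=u)\,e(\chi(u)).
\]
Any $u$ that contributes lies in $\Z[\beta]\cap\Z[\lambda]$. It thus has
$|u|_v\leq1$ at every non-Archimedean place and is an algebraic integer. It also
satisfies $|\sigma(u)|\leq D/(|\sigma(\beta)|-1)$ for all $\sigma$. Hence the
functions $\Phi_0=1,\Phi_1,\Phi_2,\dots$ span a space of dimension at most $m_0$.

The zero set $Z_n$ of $\Phi_n$ consists of those $\chi$ for which every
continuation $x_1,\dots,x_n$ has a term in $E$. These sets increase with $n$, and
none contains $0$. Moreover, $\chi\in Z_{n+1}$ if and only if every continuation
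by one term has $x_1\in E$ or, after shifting, belongs to $Z_n$. So once two
consecutive sets agree, the chain is constant.

If $Z_0\subsetneq\dots\subsetneq Z_r$, then $\Phi_0,\dots,\Phi_r$ are linearly
independent: evaluating them at a point of each $Z_{i+1}\setminus Z_i$ and at $0$
gives a triangular matrix with non-zero diagonal. Thus $r\leq m_0-1$, and
$Z_n\subset Z_{m_0-1}$ for every $n$.

Complete vanishing at level $m$ says exactly that every non-zero
$x\in\widehat{G_1}$ with $x_0\notin E$ lies in $Z_{m-1}$. Since this holds for some
$m$, it holds for $m=m_0$.\qed

\end{document}
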